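\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of posterior consistency for discretely observed scalar diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van der Meulen and van Zanten on weak posterior consistency for the drift of an ergodic scalar diffusion sampled at a fixed frequency. The proof rests on the fact that the transition operators preserve monotone functions. It uses only the prior mass condition, so the boundedness and equicontinuity hypotheses of the theorem can be dropped.
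\end{abstract}

\section{Introduction}

Let $X$ be the stationary solution of the equation
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\dd W_t,\qquad t\ge0,
\end{equation}
driven by a standard Brownian motion $W$, and suppose that $X$ is recorded at the times $0,\Delta,\dots,n\Delta$, with $\Delta>0$ fixed. A prior $\Pi$ is placed on the unknown drift $b$. The question is whether the posterior concentrates near the true drift $b_0$ as $n\to\infty$.

For independent observations, Schwartz \cite{Sch} showed that a prior mass condition suffices for consistency in the weak topology. For the model (\ref{sde}), van der Meulen and van Zanten \cite[Theorem 3.5]{MZ} proved weak consistency under a prior mass condition and two further hypotheses: the drifts are uniformly bounded, and they are locally uniformly equicontinuous. Their proof builds on Walker \cite{Wal} and Tang and Ghosal \cite{TG}. It bounds the Kullback--Leibler divergence of the sampled chain, and proves equicontinuity of the transition operators by estimating Girsanov densities. It then covers the alternative by finitely many sets and treats each with a supermartingale made from Hellinger affinities. Gugushvili and Spreij \cite{GS} follow the same plan for drifts of linear growth and in higher dimensions, and Koskela, Span\`o and Jenkins \cite{KSJ} follow it for jump diffusions. Both papers need an equicontinuous class of drifts. By other methods, Nickl and S\"ohl \cite{NS} obtain contraction rates for reflected diffusions, with priors carried by a fixed smoothness ball.

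The proof given here needs no equicontinuity estimate, no covering, and no Hellinger or Kullback--Leibler calculation for the sampled chain. Its starting point is that, for increasing $f$, the function $P^b_\Delta f(x)=\EE^b_xf(X_\Delta)$ is increasing in $x$, whatever the drift. Hence all drifts with $P^b_\Delta f(x)\ge a$ at one point $x$ satisfy the same inequality to the right of $x$. If $a>P^{b_0}_\Delta f(x)$, the true drift violates it on a short interval there. A single statistic, computed from the transitions that start in this interval, then rules out all these drifts at once. We obtain the theorem of \cite{MZ} under the prior mass condition alone.

The ingredients are known. The monotonicity is classical and comes from Doeblin's coupling; see Karlin and McGregor \cite{KM} and Lindvall \cite{Lin}. Looking at transitions from a short interval is an idea of \cite{TG,MZ}. Our statistic is a test supermartingale of the kind surveyed by Ramdas \textit{et al.} \cite{RGVS}. The use of Fatou's lemma in Lemma~\ref{lower} goes back to \cite{Sch}, and transferring a bound from the prior predictive law to the true law is the method of Barron \cite{Bar} and Kleijn \cite{Kle}. Douc, Olsson and Roueff \cite{DOR} use a complete-data likelihood to control a posterior based on partial data, as we do. What we have not found in earlier work is the use of monotonicity in this problem, and the resulting removal of the two hypotheses.

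Section~\ref{setup} fixes the model and lists the textbook facts that we use. The theorem is stated in Section~\ref{cons}, applied to a Gaussian prior in Section~\ref{example}, and proved in Section~\ref{proof}. Section~\ref{remarks} contains some remarks, and the Appendix gives the coupling argument.

\subsection{Notation}

We write $BC(\R)$ for the bounded continuous functions on $\R$, $\|\cdot\|_{p,\nu}$ for the norm of $L^p(\nu)$, and $u^+=\max(u,0)$. The words increasing and decreasing are meant in the weak sense.

\section{Setup}\label{setup}

\subsection{The diffusion model}

The model is that of \cite{MZ}. Let $\B$ be a measurable subset of $C(\R)$ such that, for every $b\in\B$, the function $m_b(x)=\exp(2\int_0^xb(z)\,\dd z)$ satisfies
\begin{equation}\label{model}
\int_{-\infty}^0\frac{\dd x}{m_b(x)}=\int_0^\infty\frac{\dd x}{m_b(x)}=\infty,
\qquad \int_\R m_b(x)\,\dd x<\infty .
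\end{equation}
Let $\mu_b$ be the probability measure whose density $\pi_b$ is proportional to $m_b$. Fix $b_0\in\B$ and put $\mu_0=\mu_{b_0}$. We use three standard facts. For the first two see \cite[Chapter 23]{Kal} and \cite[Section 4.11]{IM}.

\medskip\noindent
(D1) \emph{Markov property.} Equation (\ref{sde}) with $X_0=x$ has a unique weak solution, with law $\PP^b_x$ on $C(\R_+)$. These laws form a strong Markov family with positive transition densities $p_b(t,x,y)$. The operators $P^b_tf(x)=\EE^b_xf(X_t)$ map $BC(\R)$ into itself.

\medskip\noindent
(D2) \emph{Ergodicity.} The law $\PP_b=\int\PP^b_x\,\mu_b(\dd x)$ is stationary, and $P^b_tf(x)\to\int f\,\dd\mu_b$ as $t\to\infty$ for all $x$ and all $f\in BC(\R)$. Since $P^b_t$ is a contraction of $L^1(\mu_b)$, the convergence also holds in $L^1(\mu_b)$ for every integrable $f$, so $\PP_b$ is mixing. By Birkhoff's theorem, every $\PP_b$-integrable functional $\xi$ of the path satisfies
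\[
\frac1n\sum_{i=0}^{n-1}\xi(X_{i\Delta+\cdot})\to\EE_b\,\xi\qquad\PP_b\text{-a.s.}
\]

\medskip\noindent
(D3) \emph{Girsanov's formula.} On $\sigma(X_t:t\le n\Delta)$, the density of $\PP_b$ with respect to $\PP_{b_0}$ is
\[
Z_n(b)=\frac{\pi_b(X_0)}{\pi_{b_0}(X_0)}
\exp\biggl(\int_0^{n\Delta}(b-b_0)(X_s)\,\dd W_s-\frac12\int_0^{n\Delta}(b-b_0)^2(X_s)\,\dd s\biggr),
\]
where $W_t=X_t-X_0-\int_0^tb_0(X_s)\,\dd s$ is a $\PP_{b_0}$-Brownian motion. No growth condition is needed. Indeed, $\int_0^tb^2(X_s)\,\dd s$ is finite on every continuous path, which makes $\PP_x^b$ equivalent on $[0,t]$ to Wiener measure started at $x$, with the usual exponential density \cite[Theorem 7.7]{LS}. We take a version of $Z_n(b)$ that is jointly measurable in $b$ and the path \cite{SY}.

\subsection{The posterior}

Under $\PP_b$ the observations $(X_0,X_\Delta,\dots,X_{n\Delta})$ have Lebesgue density
\[
\ell_b(x_0,\dots,x_n)=\pi_b(x_0)\prod_{i=1}^np_b(\Delta,x_{i-1},x_i).
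\]
Given a prior $\Pi$ on $\B$, the posterior mass of a measurable set $C$ is
\begin{equation}\label{post}
\Pi_n(C)=\frac{\int_C\ell_b(X_0,\dots,X_{n\Delta})\,\Pi(\dd b)}{\int_\B\ell_b(X_0,\dots,X_{n\Delta})\,\Pi(\dd b)}.
\end{equation}
As in \cite{MZ}, the joint measurability of $p_b(\Delta,x,y)$ that this formula requires is taken for granted. From now on we write $P^b$ for $P^b_\Delta$ and $P^0$ for $P^{b_0}_\Delta$, and ``almost surely'' refers to $\PP_{b_0}$.

\section{Consistency}\label{cons}

Fix a finite Borel measure $\nu$ on $\R$. In the weak topology of \cite{MZ}, a neighborhood of $b_0$ is a set that contains a finite intersection of sets of the form
\[
U_{f,\varepsilon}=\{b\in\B:\|P^bf-P^0f\|_{1,\nu}<\varepsilon\},\qquad f\in BC(\R),\ \varepsilon>0.
\]

\begin{definition}
The posterior is \emph{weakly consistent} at $b_0$ if $\Pi_n(\B\setminus U)\to0$ almost surely for each open neighborhood $U$ of $b_0$.
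\end{definition}

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{mass}
\Pi\bigl(b\in\B:\|b-b_0\|_{2,\mu_0}<\varepsilon\bigr)>0\qquad\text{for every }\varepsilon>0.
\end{equation}
Then the posterior is weakly consistent at $b_0$.
\end{theorem}

Theorem 3.5 of \cite{MZ} is the special case in which $\B$ is also uniformly bounded and locally uniformly equicontinuous.

\section{Example of a Gaussian prior}\label{example}

The following prior is not covered by \cite{MZ} or \cite{GS}. Its increments are unbounded random variables, so no locally uniformly equicontinuous class has prior mass one.

\begin{example}
Let $\B$ consist of all continuous functions satisfying (\ref{model}). Let $\Pi$ be the law of $x\mapsto-x+B(x)$, where $B$ is a two-sided Brownian motion. With probability one $B(x)=o(|x|)$ as $|x|\to\infty$, so $\Pi(\B)=1$. We claim that the posterior is weakly consistent at every $b_0\in\B$ with $\int(x^2+b_0^2(x))\,\mu_0(\dd x)<\infty$.

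Since $\EE\|B\|_{2,\mu_0}^2=\int|x|\,\mu_0(\dd x)<\infty$, the process $B$ is a centered Gaussian element of $L^2(\mu_0)$, and its law charges every ball around $0$. By the Cameron--Martin theorem it also charges every ball around a smooth, compactly supported function vanishing at $0$. Such functions are dense in $L^2(\mu_0)$. So the law of $B$ charges every ball around $x\mapsto x+b_0(x)$, which is (\ref{mass}).
\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}

We work with the marginal likelihood ratio of the \emph{continuous} path,
\[
\bar Z_n=\int_\B Z_n(b)\,\Pi(\dd b).
\]
Although it is not observed, it is tied to the posterior by Bayes' formula.

\begin{lemma}\label{bayes}
If $C\subset\B$ is measurable and $V\ge0$ is a measurable function of $(X_0,X_\Delta,\dots,X_{n\Delta})$, then
\[
\EE_{b_0}\bigl[\bar Z_n\,\Pi_n(C)\,V\bigr]=\int_C\EE_bV\;\Pi(\dd b).
\]
\end{lemma}

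\begin{proof}
By (D3) and Tonelli's theorem, the left side equals $\int_\B\EE_b[\Pi_n(C)V]\,\Pi(\dd b)$. This is the Lebesgue integral over $\R^{n+1}$ of $\Pi_n(C)\,V\int_\B\ell_b\,\Pi(\dd b)$. By (\ref{post}), that function equals $V\int_C\ell_b\,\Pi(\dd b)$ almost everywhere, and the integral of the latter is the right side.
\end{proof}

The prior mass condition enters only through the next lemma.

\begin{lemma}\label{lower}
Under (\ref{mass}), for every $c>0$ we have $e^{cn}\bar Z_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
The set $A=\{b:\Delta\|b-b_0\|_{2,\mu_0}^2<c\}$ has positive prior mass. For $b\in A$, stationarity and the It\^o isometry show that
\[
\xi=\int_0^\Delta(b-b_0)(X_s)\,\dd W_s-\frac12\int_0^\Delta(b-b_0)^2(X_s)\,\dd s
\]
is $\PP_{b_0}$-integrable, with mean $-\frac\Delta2\|b-b_0\|^2_{2,\mu_0}>-c$. Moreover,
\[
\log Z_n(b)=\log\frac{\pi_b(X_0)}{\pi_{b_0}(X_0)}+\sum_{i=0}^{n-1}\xi(X_{i\Delta+\cdot}),
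\]
so $e^{cn}Z_n(b)\to\infty$ almost surely by (D2). By Fubini's theorem, almost surely this holds for $\Pi$-almost every $b\in A$. Fatou's lemma on $A$ gives the claim.
\end{proof}

We now prove the theorem. For $f\in BC(\R)$ and $x\in\R$, put
\[
\rho_n(f,x)=\int_\B\bigl(P^bf(x)-P^0f(x)\bigr)^+\,\Pi_n(\dd b).
\]
The first two steps show that, for each fixed $f$ and $x$,
\begin{equation}\label{goal}
\rho_n(f,x)\to0\qquad\text{almost surely.}
\end{equation}

\medskip\noindent
\emph{Step 1: monotone $f$.}
Let $\varepsilon>0$, and put $a=P^0f(x)+\varepsilon$ and $C=\{b:P^bf(x)\ge a\}$. Since $\rho_n(f,x)\le\varepsilon+2\|f\|_\infty\Pi_n(C)$, it suffices to show that $\Pi_n(C)\to0$ almost surely.

Take $I=[x,x+\delta]$ if $f$ is increasing, and $I=[x-\delta,x]$ otherwise. For small $\delta>0$,
\begin{equation}\label{sep}
P^0f(y)<a\le P^bf(y)\qquad\text{for all }y\in I\text{ and all }b\in C.
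\end{equation}
The first inequality holds because $P^0f$ is continuous. The second holds because $P^bf$ is monotone in the same direction as $f$ (Lemma~\ref{mono}).

Define the bounded function $g(y,z)=1_I(y)(a-f(z))$. By (\ref{sep}),
\[
\EE_{b_0}\,g(X_0,X_\Delta)=\int_I(a-P^0f)\,\dd\mu_0>0.
\]
Since $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$, we can fix $\lambda>0$ so small that $|\lambda g|\le\frac12$ and $\kappa=\EE_{b_0}\log(1+\lambda g(X_0,X_\Delta))>0$. Let
\[
V_n=\prod_{i=0}^{n-1}\bigl(1+\lambda g(X_{i\Delta},X_{(i+1)\Delta})\bigr).
\]
By (D2), $n^{-1}\log V_n\to\kappa$ almost surely. On the other hand, under $\PP_b$ with $b\in C$, the factor with index $i$ has conditional mean
\[
1+\lambda1_I(X_{i\Delta})\bigl(a-P^bf(X_{i\Delta})\bigr)\le1
\]
given $X_0,\dots,X_{i\Delta}$, again by (\ref{sep}). Hence $\EE_bV_n\le1$ for all $b\in C$, and Lemma~\ref{bayes} gives
\[
\EE_{b_0}\bigl[\bar Z_n\,\Pi_n(C)\,V_n\bigr]\le1 .
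\]
Therefore $\sum_nn^{-2}\bar Z_n\Pi_n(C)V_n$ has finite mean, and its terms tend to $0$ almost surely. Almost surely we also have $V_n\ge e^{2\kappa n/3}$ and, by Lemma~\ref{lower}, $\bar Z_n\ge e^{-\kappa n/3}$ for all large $n$. So $\Pi_n(C)\le n^2e^{-\kappa n/3}$ for all large $n$, as required.

\medskip\noindent
\emph{Step 2: general $f$.}
We approximate $f$ from above by polygons. For an integer $k\ge1$, let $h_k$ equal $\|f\|_\infty$ outside $(-k,k)$, equal $\max_{|z-y|\le1/k}f(z)$ at the points $y\in k^{-1}\mathbb{Z}\cap(-k,k)$, and be linear in between. Then $f\le h_k\le\|f\|_\infty$ and $h_k\to f$ pointwise. Each $h_k$ is the sum of an increasing function $u_k$ and a decreasing function $v_k$, both in $BC(\R)$. Since $P^bf\le P^bh_k$,
\[
\rho_n(f,x)\le\rho_n(u_k,x)+\rho_n(v_k,x)+P^0(h_k-f)(x).
\]
As $n\to\infty$, the first two terms on the right tend to $0$ almost surely by Step~1. As $k\to\infty$, the third tends to $0$ by bounded convergence. This proves (\ref{goal}).

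\medskip\noindent
\emph{Step 3: integration over $x$.}
By (\ref{goal}) and Fubini's theorem, almost surely $\rho_n(f,x)+\rho_n(-f,x)\to0$ for $\nu$-almost every $x$. Markov's inequality and bounded convergence now give, almost surely,
\[
\varepsilon\,\Pi_n(\B\setminus U_{f,\varepsilon})
\le\int_\B\|P^bf-P^0f\|_{1,\nu}\,\Pi_n(\dd b)
=\int_\R\bigl(\rho_n(f,x)+\rho_n(-f,x)\bigr)\,\nu(\dd x)\to0 .
\]
Every neighborhood of $b_0$ contains a finite intersection of sets $U_{f,\varepsilon}$, so the theorem follows. \qed

\section{Concluding remarks}\label{remarks}

Van der Meulen and van Zanten \cite[Section 6]{MZ} suggested that a testing approach would allow their boundedness and equicontinuity hypotheses to be relaxed. Step~1 supplies such tests for the weak topology. The event $\{V_n\ge e^{\kappa n/2}\}$ almost surely occurs for all large $n$, while its $\PP_b$-probability is at most $e^{-\kappa n/2}$, uniformly over $b\in C$. No bound on the mixing rate of the alternatives is needed, because the ergodic theorem is applied only under $\PP_{b_0}$.

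The argument does not give contraction rates or consistency in a norm on the drift. It also relies on the order of the real line and the continuity of the paths, so it does not replace the results of \cite{GS,KSJ} on multidimensional or jump diffusions.

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix: A monotonicity property of the transition operators}

\begin{lemma}\label{mono}
Let $b\in\B$. If $f\in BC(\R)$ is increasing (decreasing), then so is $P^bf$.
\end{lemma}

\begin{proof}
We may assume that $f$ is increasing. For $x<x'$, let $X$ and $X'$ be independent with laws $\PP^b_x$ and $\PP^b_{x'}$, and let $\tau=\inf\{t:X_t=X'_t\}$. Given either path, $\tau$ is a stopping time for the other. Since $X_\tau=X'_\tau$ when $\tau$ is finite, the strong Markov property gives
\[
\EE\bigl[f(X_\Delta)1_{\{\tau\le\Delta\}}\bigr]
=\EE\bigl[P^b_{\Delta-\tau}f(X_\tau)1_{\{\tau\le\Delta\}}\bigr]
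=\EE\bigl[f(X'_\Delta)1_{\{\tau\le\Delta\}}\bigr].
\]
On $\{\tau>\Delta\}$ the two continuous paths have not met, so $X_\Delta<X'_\Delta$ and $f(X_\Delta)\le f(X'_\Delta)$. Adding the two contributions gives $P^bf(x)\le P^bf(x')$.
\end{proof}

\end{document}
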